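\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\begin{document}

\title{Sharp Discrepancy Bounds for Random Cayley Graphs\\ and Sumset Extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random subset of a group of order $N$ contains about half of the products $ab$ with $a\in A$ and $b\in B$, simultaneously for all sets $A$ and $B$ that are large enough. How large they must be has remained open. Earlier work requires size beyond $\log^2N$ in a general group and beyond $\log N(\log\log N)^{10}$ in an abelian group. This paper shows that the worst error over sets of size at least $s$ is $O\big(\sqrt{\log(2s)\log(eN/s)/s}\big)$ in every group. In $\F_2^n$ the estimate is sharp for every $s\le N/2$ at which it is nontrivial. The threshold for general groups is therefore $\log N\log\log N$. For cyclic groups, which give the random model of the Paley graph conjecture, we prove that the threshold is $\log N$. The results also determine, up to an additive constant, the min-entropy at which a random Boolean function extracts from the sum of two independent sources.
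\end{abstract}

\section{Introduction}

A Cayley graph on $N$ vertices is specified by at most $N$ bits, while a general graph needs about $N^2/2$. Even so, a random Cayley graph imitates a fully random graph in many respects. It serves as a model for arithmetic constructions such as the Paley graph, and it has applications in Ramsey theory and information theory~\cite{AO,Green,CFPY}.

One way to measure the quality of the imitation is \emph{discrepancy}, which records how far the edge density between two vertex sets can stray from one half. For a fully random graph, a union bound shows that the error is $O(\sqrt{\log(eN/s)/s})$ for all sets of size $s$. This argument is unavailable for Cayley graphs. There are about $N^{2s}$ pairs of sets, yet the $s^2$ edges between a given pair may depend on as few as $s$ random bits.

Previous treatments count sets according to their additive structure, and they lose logarithmic factors. We take a different starting point, which comes from the analysis of random convolution in compressed sensing~\cite{RRT}. The discrepancy is the supremum of a random process indexed by sparse vectors, and the increments of that process are controlled by a norm in the Fourier domain. A refinement of this approach yields the correct order of magnitude.

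\subsection{Discrepancy on Product Sets}

Let $G$ be a group of order $N\ge2$, and let $1\le s\le N$ be an integer. The \emph{$s$th discrepancy} of a function $\xi:G\to\R$ is
\begin{equation}\label{eq:beta}
\beta_s(\xi):=\max_{|A|,|B|\ge s}\ \Big|\frac1{|A||B|}\sum_{a\in A}\sum_{b\in B}\xi(ab)\Big|.
\end{equation}
Every distribution whose atoms have mass at most $1/s$ is a mixture of uniform distributions on sets of size $s$. It follows that the maximum is attained with $|A|=|B|=s$. It also follows that $\beta_s(\xi)$ is the largest bias $|\E\xi(XY)|$ over independent random elements $X,Y$ of min-entropy at least $\log_2s$.

Two cases are prominent. When $G=\F_2^n$, a function $\xi:G\to\{\pm1\}$ with small discrepancy is called a \emph{sumset extractor}~\cite{CLi,CLiao}. When $G=\Z/p\Z$ and $\xi$ is the Legendre symbol, the assertion that $\beta_s(\xi)$ is small for $s$ far below $\sqrt p$ is the Paley graph conjecture. In both cases the natural benchmark is a random function, which leads to the problem studied in~\cite{Mra,KS}: \emph{how fast must $s$ grow so that $\beta_s(\xi)\to0$ for random signs $\xi$?}

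\subsection{Random Functions on a Group}

Throughout, $\xi$ has independent, mean-zero entries with values in $[-1,1]$. The main example is a family of independent uniform signs. We abbreviate $\beta_s=\beta_s(\xi)$. The letters $C$ and $c$ denote positive universal constants that may change between appearances.

Our first theorem makes no assumption on the group.

\begin{theorem}\label{th:mean}
For every group $G$ of order $N$ and every $1\le s\le N$,
\begin{equation}\label{eq:mean}
\E[\beta_s]\le C\sqrt{\frac{\log(2s)\,\log(eN/s)}{s}}.
\end{equation}
\end{theorem}

In a cyclic group, the factor $\log(2s)$ can be removed near the threshold.

\begin{theorem}\label{th:cyclic}
If $G$ is cyclic of order $N$, then for every $1\le s\le N$,
\begin{equation}\label{eq:cyclic}
\E[\beta_s]\le C\max\left\{\sqrt{\frac{\log N}{s}},\ \frac{\log^{3/2}(2s)}{s^{1/10}}\right\}.
\end{equation}
\end{theorem}

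Thus an accuracy $\E[\beta_s]\le\delta$, with $\delta\in(0,1)$, is guaranteed by
\begin{align*}
s&\ge C\delta^{-2}\log N\cdot\log(3\delta^{-1}\log N)&&\text{in any group},\\
s&\ge C\max\{\delta^{-2}\log N,\ \delta^{-12}\}&&\text{in a cyclic group}.
\end{align*}
The next statement collects a tail bound and matching lower bounds. All three parts follow from standard inequalities.

\begin{theorem}\label{th:tail}
\begin{enumerate}
\item For all $G$, $s$ and $\lambda\ge0$, we have $\P(|\beta_s-\E[\beta_s]|\ge\lambda)\le Ce^{-cs\lambda^2}$.
\item If $\xi$ consists of uniform signs, $G=\F_2^n$ and $s\le N/2$, then
\[
\E[\beta_s]\ge c\min\Big\{1,\sqrt{\log(2s)\log(eN/s)/s}\Big\}.
\]
\item If $\xi$ consists of uniform signs, $G$ is any group of order $N\ge16$, and $s\le N^{1/4}$, then
\[
\E[\beta_s]\ge c\min\Big\{1,\sqrt{(\log N)/s}\Big\}.
\]
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{th:mean} builds on the main idea of Rauhut, Romberg and Tropp~\cite{RRT}. They dominate the metrics of a convolution process by the $\ell_\infty$ norm in the Fourier domain, and they cover the sparse vectors in that norm by the empirical method of Maurey~\cite{Pisier,RV}. We modify the argument in three places. The $\ell_\infty$ norm becomes a Schatten norm of order about $\log s$, which makes sense in every group. Each cover is measured by relative entropy with respect to the preceding approximation, so that all scales share one factor $\log(eN/s)$. Finally, the convolution is expanded so that each increment is linear in one of the two unknown vectors. Theorem~\ref{th:cyclic} combines the resulting estimate with a dimension bound that is special to characteristic zero.

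\subsection{Discussion}

Together, the three theorems answer the threshold question. Take uniform signs and let $N\to\infty$, with convergence understood in probability.
\begin{description}
\item[General groups.] We have $\beta_s\to0$ whenever $s/(\log N\log\log N)\to\infty$. For $G=\F_2^n$, this condition is also necessary.
\item[Cyclic groups.] We have $\beta_s\to0$ if and only if $s/\log N\to\infty$. The random model of the Paley graph therefore has the same threshold as a fully random graph.
\end{description}
The necessity statements use Theorem~\ref{th:tail} and the fact that $\beta_s$ is nonincreasing in $s$.

Two limitations should be noted. The second term in~\eqref{eq:cyclic} is an artifact of the proof, and we do not determine the order of $\E[\beta_s]$ in cyclic groups when $s$ is much larger than $\log N$. In addition, our bounds do not improve when the entries of $\xi$ have small variance, so they do not settle the independence number of sparse random Cayley graphs~\cite{AP}.

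{\bf Random Cayley graphs.}
Form a set $S$ by including each class $\{t,t^{-1}\}$, $t\ne1$, independently with probability $1/2$. Join $a$ to $b$ when $a^{-1}b\in S$, and write $e(A)$ for the number of edges inside $A$.

\begin{corollary}\label{cor:graph}
With probability at least $1-1/N$, every nonempty set $A\subset G$ satisfies
\[
\Big|e(A)-\frac12\binom{|A|}2\Big|\le C|A|^{3/2}\sqrt{\log(2|A|)\log(eN/|A|)}.
\]
\end{corollary}

Applied to a clique, this recovers the bound $O(\log N\log\log N)$ of Conlon, Fox, Pham and Yepremyan~\cite{CFPY}. It also shows that every induced subgraph beyond this scale has density close to one half.

{\bf Sumset extractors.}
The estimate extends to functions with many output values.

\begin{corollary}\label{cor:ext}
Fix $s$, and let $F:G\to\{1,\dots,M\}$ be uniformly random. With probability at least $1-1/N$, the following holds. For all independent $X,Y$ of min-entropy at least $\log_2s$, the total variation distance from the law of $F(XY)$ to the uniform law is at most
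\[
C\sqrt{\frac{M+\log(2s)\log(eN/s)}{s}}.
\]
\end{corollary}

For $G=\F_2^n$, a random function thus extracts with error $\delta$ from the sum of two sources of integer min-entropy $k$ as soon as
\[
k\ge\log_2\big(M+(k+1)(n-k+1)\big)+2\log_2(1/\delta)+C.
\]
This is the condition that a union bound gives for the much smaller class of affine sources. For $M=2$, $k<n$ and $\delta<c$, Theorem~\ref{th:tail} shows that a random function needs it, up to the value of $C$.

\subsection{Relationship with previous work}

The closest results are due to Mrazovi\'c~\cite{Mra} and to Konyagin and Shkredov~\cite{KS}. Mrazovi\'c introduced the problem as a model for the Paley graph conjecture and proved that $\beta_s\to0$ in every group when $s/\log^2N\to\infty$. For abelian groups, Konyagin and Shkredov replaced $\log^2N$ by $\log N(\log\log N)^{10}$. Sumset extractors were introduced in~\cite{CLi}, and Chattopadhyay and Liao~\cite{CLiao} asked whether a random function is one. Alrabiah, Goodman, Mosheiff and Ribeiro~\cite{AGMR} showed that min-entropy $O(\log(n/\delta))$ is enough.

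More is known about cliques. Green~\cite{Green} found that the clique number of a random Cayley sum graph has order $\log N$ in cyclic groups and order $\log N\log\log N$ in $\F_2^n$; see also~\cite{GM}. The upper bound for all groups is from~\cite{CFPY}, and sumsets $A+B$ inside dense sets of integers are studied in~\cite{DMS}. Excluding a clique is a weaker conclusion than bounding~\eqref{eq:beta}, where every product is counted with its multiplicity. Our lower bound in $\F_2^n$ is a quantitative form of Green's subspace example. Section~\ref{sec:cyclic} also uses his method of sorting sets by their Freiman isomorphism type.

On the analytic side, the method of~\cite{RRT} was sharpened for its original purpose by Krahmer, Mendelson and Rauhut~\cite{KMR}. Burstein, Iosevich and Krause~\cite{BIK} recently used an entropic descent to prove a restricted isometry estimate for subsampled Fourier matrices that has the same product of logarithms as~\eqref{eq:mean}. Choosing the points of a chain by minimizing a convex functional goes back to Talagrand's ellipsoid theorem~\cite{Tal} and to van Handel~\cite{vH}. The rescaling of vectors in Section~\ref{sec:cyclic} is a variant of results of Barthe~\cite{Barthe} and Forster~\cite{Forster}. Dvir, Saraf and Wigderson~\cite{DSW} used such a rescaling to show that short linear relations force correlations.

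\section{Proof of Theorem~\ref{th:mean} (Expectation)}\label{sec:mean}

Define convolution by $(x*y)(t)=\sum_{ab=t}x(a)y(b)$, and let $\delta_a$ be the point mass at $a$. For a bounded set $\cF$ of vectors, put
\[
w(\cF):=\E\sup_{f\in\cF}|\ip gf|,
\]
where $g$ is a standard Gaussian vector. Symmetrization and the contraction principle~\cite{LT} give
\begin{equation}\label{eq:compare}
\E\sup_{f\in\cF}|\ip\xi f|\le\sqrt{2\pi}\,w(\cF).
\end{equation}
We also use Gaussian concentration~\cite{BLM}. If $\|f\|_2\le\sigma$ on $\cF$, then $Z=\sup_{f\in\cF}|\ip gf|$ satisfies
\begin{equation}\label{eq:conc}
\E e^{t(Z-\E Z)}\le e^{\sigma^2t^2/2}
\quad\text{and}\quad
\P(Z>\E Z+\sigma t)\le e^{-t^2/2}\qquad(t\ge0).
\end{equation}

For later use, we allow the supports to be confined to a subset of the group.

\begin{proposition}\label{prop:main}
Let $\Omega\subset G$ have cardinality $m\ge s$. Let $T$ be the set of vectors supported on $\Omega$ that have at most $s$ nonzero entries and Euclidean norm at most one. Then
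\[
w(\{x*y:x,y\in T\})\le C\sqrt{s\log(2s)\log(em/s)}.
\]
\end{proposition}

Theorem~\ref{th:mean} follows from~\eqref{eq:compare} on taking $\Omega=G$, $x=s^{-1/2}\one_A$ and $y=s^{-1/2}\one_B$.

We first replace $T$ by a convex set. Let $\pi$ be the uniform distribution on $\Omega$, and set
\[
\cP:=\{\mu\text{ a probability vector on }\Omega:\ \|\mu\|_2^2\le4/s\},\qquad \Lambda:=\log(4m/s).
\]
Write $\KL\mu\nu=\sum_a\mu(a)\log(\mu(a)/\nu(a))$ for relative entropy. By Jensen's inequality,
\begin{equation}\label{eq:KLbound}
\KL\mu\pi\le\log(m\|\mu\|_2^2)\le\Lambda\qquad(\mu\in\cP).
\end{equation}
We have $\pi\in\cP$. If $x\in T$ is nonnegative, then $\|x\|_1\le\sqrt s$, and the vector $s^{-1/2}x+(1-s^{-1/2}\|x\|_1)\pi$ belongs to $\cP$. After splitting into positive and negative parts, each element of $s^{-1/2}T$ is therefore a linear combination of elements of $\cP$ whose coefficients have absolute sum at most $4$.

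Let $q$ be the least even integer with $q\ge4+\log s$. By bilinearity, Proposition~\ref{prop:main} reduces to
\begin{equation}\label{eq:goal}
w(\{\mu*\mu':\mu,\mu'\in\cP\})\le C\sqrt{q\Lambda/s}.
\end{equation}

\subsection{Fourier representation of the metric}

Let $L_x$ be the $N\times N$ matrix of the map $y\mapsto x*y$. Introduce the normalized Schatten norms
\[
\|x\|_{\hat p}:=\Big(\frac1N\operatorname{tr}\,(L_x^*L_x)^{p/2}\Big)^{1/p},\qquad \|x\|_{\hat\infty}:=\|L_x\|.
\]
In an abelian group these are the $L_p$ norms of the Fourier transform of $x$, and $\|\cdot\|_{\hat\infty}$ is the norm used in~\cite{RRT}. Each column of $L_x$ is a permutation of $x$, and each $L_{\delta_a}$ is a permutation matrix. Hence, for $p\ge2$,
\begin{equation}\label{eq:norms}
\|x\|_2=\|x\|_{\hat2}\le\|x\|_{\hat p}\le\|x\|_{\hat\infty}\le\|x\|_1.
\end{equation}
Define $r$ by $1/r+1/q=1/2$. Since $L_{x*y}=L_xL_y$, H\"older's inequality for Schatten norms gives
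\begin{equation}\label{eq:holder}
\max\{\|v*z\|_2,\|z*v\|_2\}\le\|v\|_{\hat r}\|z\|_{\hat q},
\qquad
\|v\|_{\hat r}\le\|v\|_2^{1-2/q}\|v\|_1^{2/q}.
\end{equation}
In the rest of this section, $B(z,\rho)$ is the closed ball in the norm $\|\cdot\|_{\hat q}$.

\subsection{Covering numbers}

In the usual empirical method, each sample contributes $\log m$ to the logarithm of the covering number. In the following version it contributes only a relative entropy.

\begin{lemma}\label{lem:cover}
Let $\nu$ be a probability vector on $\Omega$, let $\rho\in(0,1]$ and $h\ge1$, and put $k=\lceil64q/\rho^2\rceil$. The set $\{\mu\in\cP:k\KL\mu\nu\le h\}$ can be covered by at most $e^{4h}$ balls of radius $\rho$.
\end{lemma}

\begin{proof}
Fix $a_1,\dots,a_k\in G$, and let $\varepsilon_i$ be independent uniform signs. Expand the trace that defines $\|\sum_i\varepsilon_i\delta_{a_i}\|_{\hat q}^q$. Each product of signs has nonnegative expectation, and its coefficient is the normalized trace of a permutation matrix, which is at most one. Therefore
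\[
\E\Big\|\sum_i\varepsilon_i\delta_{a_i}\Big\|_{\hat q}^q\le\E\Big(\sum_i\varepsilon_i\Big)^q\le(qk)^{q/2}.
\]
If the $a_i$ are independent samples from $\mu$, symmetrization now gives
\[
\E\Big\|\frac1k\sum_i\delta_{a_i}-\mu\Big\|_{\hat q}\le2\sqrt{q/k}\le\rho/4.
\]
Let $E_\mu\subset\Omega^k$ be the set of samples whose empirical measure lies in $B(\mu,\rho/2)$. Markov's inequality shows that $\mu^{\otimes k}(E_\mu)\ge1/2$. For $\mu$ in the set to be covered, the data processing inequality yields
\[
h\ge\KL{\mu^{\otimes k}}{\nu^{\otimes k}}\ge\frac12\log\frac1{\nu^{\otimes k}(E_\mu)}-\log2.
\]
Thus $\nu^{\otimes k}(E_\mu)\ge e^{-2h}/4\ge e^{-4h}$. Points at distance greater than $\rho$ have disjoint sets $E_\mu$. A maximal family of such points has at most $e^{4h}$ members, and it supplies the centers of the cover.
\end{proof}

\subsection{Construction of the chain}

Consider the strictly convex potential
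\[
\Phi(\mu):=\Lambda^{-1}\KL\mu\pi+s\|\mu\|_2^2.
\]
By~\eqref{eq:KLbound}, it takes values in $[0,5]$ on $\cP$. Its minimizer on $\cP$ is $\pi$. We need a form of Csisz\'ar's Pythagorean inequality~\cite{Csi}: if $\nu$ minimizes $\Phi$ on a compact convex set $K\subset\cP$, then
\begin{equation}\label{eq:pyth}
\Lambda^{-1}\KL\mu\nu+s\|\mu-\nu\|_2^2\le\Phi(\mu)-\Phi(\nu)\qquad(\mu\in K).
\end{equation}
To see this, note that the one-sided derivative of $\Phi$ at $\nu$ in the direction $\mu-\nu$ is nonnegative. It would equal $-\infty$ if $\mu$ charged a point outside the support of $\nu$, so this does not happen. Direct differentiation then shows that the derivative is the right side of~\eqref{eq:pyth} minus the left side.

Put $\rho_j=8^{-j}$ and $k_j=\lceil64q/\rho_j^2\rceil$. For each $j\ge1$, each $\nu\in\cP$ and each integer $h\ge1$, fix once and for all a cover of radius $\rho_j$ from Lemma~\ref{lem:cover}.

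Given $\mu\in\cP$, begin with $K_0=\cP$ and $\nu_0=\pi$. For $j=1,2,\dots$, carry out the following steps.
\begin{enumerate}
\item Let $\mu_j$ minimize $\Phi$ on $K_j^*:=\cP\cap B(\mu,\rho_j)$.
\item Set $h_j:=1+\lfloor k_j\KL{\mu_j}{\nu_{j-1}}\rfloor$. From the cover attached to $(j,\nu_{j-1},h_j)$, select a center $z_j$ with $\|z_j-\mu_j\|_{\hat q}\le\rho_j$.
\item Let $\nu_j$ minimize $\Phi$ on $K_j:=\cP\cap B(z_j,3\rho_j)$.
\end{enumerate}
Because $\|z_j-\mu\|_{\hat q}\le2\rho_j$, we have $K_j^*\subset K_j\subset B(\mu,5\rho_j)$. In particular $\mu_{j+1}\in K_j$, so~\eqref{eq:pyth} shows that the relative entropy in the next step is finite. Since $5\rho_{j+1}<\rho_j$, the sets are nested:
\begin{equation}\label{eq:nested}
K_0\supset K_1\supset K_1^*\supset K_2\supset K_2^*\supset\cdots.
\end{equation}

We call $(h_1,z_1,\dots,h_j,z_j)$ the \emph{record} of $\mu$ of length $j$, and we call $H_j:=h_1+\dots+h_j$ its \emph{cost}. A record determines $\nu_0,\dots,\nu_j$. Write $v_j:=\nu_j-\nu_{j-1}$.

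\begin{lemma}\label{lem:chain}
As $\mu$ and $j$ vary, at most $e^{5H}$ records of cost $H$ occur. For every $\mu\in\cP$ we have $\|\mu-\nu_j\|_{\hat q}\le5\rho_j$ for $j\ge0$, and
\begin{equation}\label{eq:sums}
\sum_{j\ge1}\rho_j^2H_j\le Cq\Lambda,\qquad
\sum_{j\ge1}\|v_j\|_2\le C\sqrt{q/s},\qquad
\sum_{j\ge1}\|v_j\|_{\hat r}^2\le C/s.
\end{equation}
\end{lemma}

\begin{proof}
There are $2^{H-1}$ sequences of positive integers with sum $H$. For each of them, the centers can be chosen in at most $e^{4H}$ ways. This proves the count. The distance bound was noted above for $j\ge1$, and it follows from~\eqref{eq:norms} for $j=0$.

By~\eqref{eq:pyth} and~\eqref{eq:nested},
\[
\Lambda^{-1}\KL{\mu_j}{\nu_{j-1}}\le\Phi(\mu_j)-\Phi(\nu_{j-1})\le\Phi(\nu_{j+1})-\Phi(\nu_{j-1}).
\]
The right side telescopes, so $\sum_j\KL{\mu_j}{\nu_{j-1}}\le10\Lambda$. Since $\rho_j^2k_j\le65q$,
\[
\sum_j\rho_j^2H_j=\frac{64}{63}\sum_j\rho_j^2h_j\le Cq\Lambda.
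\]

Next put $b_j=\sqrt s\,\|v_j\|_2$. Applying~\eqref{eq:pyth} to $\nu_j\in K_{j-1}$ and summing gives $\sum_jb_j^2\le5$. Moreover, $\|v_j\|_2\le\|v_j\|_{\hat q}\le45\rho_j$ and $\sqrt s\le8^q$, so that $b_j\le45\cdot8^{q-j}$. Use H\"older's inequality for $j\le q$ and this geometric bound for $j>q$. The outcome is
\[
\sum_jb_j\le\sqrt{5q}+C,\qquad \sum_jb_j^{2-4/q}\le5q^{2/q}+C\le C.
\]
The first of these is the second bound in~\eqref{eq:sums}. Finally, $\|v_j\|_1\le2$ and $s^{1/q}\le e$, so~\eqref{eq:holder} gives $\|v_j\|_{\hat r}\le2e\,s^{-1/2}b_j^{1-2/q}$. The third bound follows.
\end{proof}

\subsection{The linear estimate}

When one factor of the convolution is fixed, no chaining is required.

\begin{lemma}\label{lem:linear}
For each $v\in\R^G$, both $w(v*\cP)$ and $w(\cP*v)$ are at most $2\sqrt\Lambda\,\|v\|_2$.
\end{lemma}

\begin{proof}
Assume that $\|v\|_2=1$. Each variable $\zeta_b=\ip g{v*\delta_b}$ is then standard normal. For $t>0$ and $\mu\in\cP$, the variational formula for relative entropy gives
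\[
t\sum_b\mu(b)|\zeta_b|\le\KL\mu\pi+\log\sum_b\pi(b)e^{t|\zeta_b|}.
\]
By~\eqref{eq:KLbound} and Jensen's inequality, $t\,w(v*\cP)\le\Lambda+\log2+t^2/2$. Choose $t=\sqrt\Lambda$ and note that $\log2\le\Lambda/2$. The other order of the factors is treated in the same way.
\end{proof}

\subsection{Denouement}

Take $\mu,\mu'\in\cP$, and mark the objects attached to $\mu'$ with primes. The products $(\mu-\nu_j)*(\mu'-\nu_j')$ tend to zero. Summing their successive differences, we obtain
\begin{equation}\label{eq:expand}
\mu*\mu'=\pi*\mu'+\mu*\pi-\pi*\pi+\sum_{j\ge1}\Big[v_j*(\mu'-\nu_{j-1}')+(\mu-\nu_j)*v_j'\Big].
\end{equation}
By Lemma~\ref{lem:linear}, the first three terms contribute at most $6\sqrt{\Lambda/s}$ to~\eqref{eq:goal}.

Now fix two records of the same length $j$, with costs $H$ and $H'$. They determine the random variable
\[
Z:=\sup\big\{|\ip g{v_j*(y-\nu_{j-1}')}|:\ y\in\cP\cap B(\nu_{j-1}',40\rho_j)\big\}.
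\]
Lemma~\ref{lem:linear} gives $\E Z\le4\sqrt\Lambda\|v_j\|_2$. By~\eqref{eq:holder}, the vectors paired with $g$ have Euclidean norm at most $40\rho_j\|v_j\|_{\hat r}$. According to~\eqref{eq:conc}, the inequality
\begin{equation}\label{eq:Z}
Z\le4\sqrt\Lambda\,\|v_j\|_2+40\rho_j\|v_j\|_{\hat r}\sqrt{12(H+H')+t^2}
\end{equation}
fails with probability at most $e^{-6(H+H')-t^2/2}$. The same statement, with $v_j'$ on the right, holds for the supremum of $|\ip g{(y-\nu_j)*v_j'}|$ over $y\in\cP\cap B(\nu_j,40\rho_j)$.

There are at most $e^{5(H+H')}$ pairs of records with costs $H$ and $H'$, and $2\sum_{H,H'\ge1}e^{-H-H'}<1$. Hence all these inequalities hold at once with probability at least $1-e^{-t^2/2}$. On that event they apply to every term of the series in~\eqref{eq:expand}, by the distance bound in Lemma~\ref{lem:chain}. The Cauchy--Schwarz inequality and~\eqref{eq:sums} give, for all $\mu,\mu'\in\cP$,
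\begin{align*}
\sum_j|\ip g{v_j*(\mu'-\nu_{j-1}')}|
&\le4\sqrt\Lambda\sum_j\|v_j\|_2
+C\Big(\sum_j\|v_j\|_{\hat r}^2\Big)^{1/2}\Big(\sum_j\rho_j^2(H_j+H_j'+t^2)\Big)^{1/2}\\
&\le Cs^{-1/2}\big(\sqrt{q\Lambda}+t\big).
\end{align*}
The other half of the series obeys the same bound. Integrating the tail in $t$ proves~\eqref{eq:goal}, and with it Proposition~\ref{prop:main} and Theorem~\ref{th:mean}.

\section{Proof of Theorem~\ref{th:cyclic} (Cyclic Groups)}\label{sec:cyclic}

We pass from $\Z/N\Z$ to the integers. With convolution taken in $\Z$, define
\[
\cF:=\{s^{-1}\one_A*\one_B:\ A,B\subset\{0,\dots,N-1\},\ |A|=|B|=s\}.
\]
Reduction modulo $N$ acts on vectors supported in $\{0,\dots,2N-2\}$ as a linear map of norm at most $\sqrt2$. Such a map increases $w$ by a factor of at most $\sqrt2$. In view of~\eqref{eq:compare}, we have $\E[\beta_s]\le Cw(\cF)/s$, and it is enough to show that
\begin{equation}\label{eq:cgoal}
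w(\cF)\le C\sqrt{s\log N}+Cs^{9/10}\log^{3/2}(2s).
\end{equation}
We will use a standard consequence of~\eqref{eq:conc}. If the sets $\cF_1,\dots,\cF_J$ lie in the centered Euclidean ball of radius $\sigma$, then
\begin{equation}\label{eq:union}
w\Big(\bigcup_i\cF_i\Big)\le\max_iw(\cF_i)+\sigma\sqrt{2\log J}.
\end{equation}

The argument has three parts. We first bound $w$ when the additive relations among the points are prescribed. There are too many systems of relations to apply~\eqref{eq:union} directly, so we next approximate $\cF$ using a much shorter list of them. The full list is needed only for the remainder, which has small norm.

\subsection{The width of a single pattern}

For a finitely supported function $p$ and a set $W$, write $p(W)=\sum_{v\in W}p(v)$. The following lemma is proved in Appendix~\ref{apx}.

\begin{lemma}\label{lem:scale}
Let $V$ be a finite-dimensional real vector space, and let $\theta>0$. Suppose that $p:V\to[0,\infty)$ has finite support and that $p(W)\le\theta\dim W$ for every subspace $W$. Then $V$ carries an inner product for which
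\[
\sum_{v\ne0}p(v)\frac{\ip ve^2}{\ip vv}\le2\theta\quad\text{for every unit vector }e.
\]
\end{lemma}

A \emph{pattern} is a pair $(x,y)$ of nonnegative functions on a finite-dimensional real vector space $V$, each with at most $s$ nonzero values and with $\ell_2$ norm at most one. Fix an integer $N'\ge1$. Suppose that a linear map $\varphi:V\to\R$ sends the support of $x*y$ injectively into $\Z\cap[-N',N']$. The push-forward $\varphi_*(x*y)$ is then called a \emph{realization} of the pattern. Its Euclidean norm is at most $\|x\|_1\|y\|_2\le\sqrt s$.

\begin{proposition}\label{prop:pattern}
The set $\mathcal R$ of realizations of a fixed pattern satisfies $w(\mathcal R)\le C\sqrt{s\log(2N'+1)}$.
\end{proposition}

\begin{proof}
Put $p=x+y$ and $\theta_j=2^{1-j}\sqrt s$, so that $p(V)\le\theta_0$. Let $V_0=\{0\}$. For $j\ge1$, let $V_j$ maximize $p(W)-\theta_j\dim W$ among the subspaces $W\supset V_{j-1}$. Write $d_j=\dim V_j$ and $m_j=p(V_j\setminus V_{j-1})$. Maximality gives $\theta_j(d_j-d_{j-1})\le m_j$. It also gives
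\begin{equation}\label{eq:generic}
p(W\setminus V_j)\le\theta_j(\dim W-d_j)\quad\text{for every subspace }W\supset V_j,
\end{equation}
which is true for $j=0$ as well. By~\eqref{eq:generic}, the space $V_j$ contains the support of $p$ for large $j$. Furthermore,
\begin{equation}\label{eq:budget}
\sum_{j\ge1}m_j\le2\sqrt s,\qquad
\sum_{j\ge1}\theta_jd_j=2\sum_{j\ge1}\theta_j(d_j-d_{j-1})\le4\sqrt s.
\end{equation}

Let $x_j,y_j$ be the restrictions of $x,y$ to $V_j$. Then $x*y$ is the finite sum of the nonnegative functions $f_0=x_0*y_0$ and $f_j=x_j*y_j-x_{j-1}*y_{j-1}$. We claim that
\begin{equation}\label{eq:energy}
\|f_j\|_2^2\le108\,\theta_{j-1}m_j\qquad(j\ge1).
\end{equation}
By~\eqref{eq:generic}, Lemma~\ref{lem:scale} applies to the push-forward of $p\one_{V\setminus V_{j-1}}$ to $V/V_{j-1}$, with $\theta=\theta_{j-1}$. Give the quotient the resulting inner product. Call two points of $V\setminus V_{j-1}$ \emph{aligned} if the cosine of the angle between their images has absolute value at least $1/3$. The points aligned with any given point have total $p$-mass at most $18\theta_{j-1}$.

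The number $\|f_j\|_2^2$ is at most the sum of $x(a)y(b)x(a')y(b')$ over the solutions of $a+b=a'+b'$ that lie in $V_j$ but not entirely in $V_{j-1}$. For such a solution, let $u\ne0$ be the longest of the four images in the quotient. It is a signed sum of the other three, so one of these, say $u'$, satisfies $|\ip u{u'}|\ge|u|^2/3$. Hence $u'\ne0$, and two of the four entries are aligned.

There are six choices for the positions of the aligned entries. Once their values are fixed, the other two entries determine each other, so the sum over those two is at most one by the Cauchy--Schwarz inequality. The sum over the aligned entries is at most $18\theta_{j-1}m_j$. This proves~\eqref{eq:energy}.

The function $\varphi_*f_j$ is determined by the values of $\varphi$ on a maximal linearly independent subset of the support of $f_j$. It therefore has at most $(2N'+1)^{d_j}$ possible values, and each has norm $\|f_j\|_2$. Also, $\varphi_*f_0$ is a fixed vector of norm at most one, and $d_j\ge1$ whenever $j\ge1$ and $f_j\ne0$. From~\eqref{eq:union} and~\eqref{eq:energy},
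\[
w(\mathcal R)\le1+C\sqrt{\log(2N'+1)}\sum_{j\ge1}\sqrt{\theta_jd_j\,m_j}.
\]
By~\eqref{eq:budget} and the Cauchy--Schwarz inequality, the last sum is at most $\sqrt{8s}$.
\end{proof}

\subsection{Counting patterns}\label{sec:count}

Let $Q\subset\Z^d$ be finite and nonempty, and let $\varphi:\R^d\to\R$ be linear with integer coefficients. The \emph{relation space} of $\varphi$ is
\[
R_\varphi:=\operatorname{span}\{u\in Q+Q-Q-Q:\ \varphi(u)=0\}.
\]
It is spanned by $d$ elements of $Q+Q-Q-Q$, with repetition allowed. For a given $Q$ there are thus at most $|Q|^{4d}$ relation spaces. Let $\bar Q$ be the image of $Q$ in $\R^d/R_\varphi$. The map $\varphi$ descends to this quotient, where it is injective on $\bar Q+\bar Q$ and on $\bar Q$.

Apply this with $d=2s$ and $Q=\{e_1,\dots,e_{2s}\}$. Given $A$ and $B$, let $\varphi$ send the first $s$ basis vectors to the elements of $A$ and the remaining ones to the elements of $B$. Then $s^{-1}\one_A*\one_B$ is a realization of the pattern
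\[
\Big(s^{-1/2}\sum_{i\le s}\delta_{\bar e_i},\ s^{-1/2}\sum_{i>s}\delta_{\bar e_i}\Big),
\]
with $N'=2N$. This pattern depends only on $R_\varphi$. By Proposition~\ref{prop:pattern}, we may write
\begin{equation}\label{eq:fine}
\cF=\bigcup_{i=1}^J\cF_i,\qquad J\le(2s)^{8s},\qquad w(\cF_i)\le C\sqrt{s\log N}.
\end{equation}

\subsection{A coarse approximation}

\begin{proposition}\label{prop:coarse}
Put $\eta=s^{-1/5}$. There is a set $\cK$ such that every $f\in\cF$ lies within Euclidean distance $2\sqrt{\eta s}$ of a point of $\cK$, and
\[
w(\cK)\le C\sqrt{s\log N}+Cs^{9/10}\log^{3/2}(2s).
\]
\end{proposition}

\begin{proof}
Let $f=x*y\in\cF$, where $x=s^{-1/2}\one_A$ and $y=s^{-1/2}\one_B$. Note that $0\le f\le1$ and $\|f\|_1=s$.

\emph{Step 1: locating the large values.} We follow an argument of Chang~\cite{Chang}, in the form given by Sanders~\cite{Sanders}. A set $E\subset\Z$ is \emph{dissociated} if it satisfies no nontrivial relation with coefficients in $\{-1,0,1\}$. Rudin's inequality~\cite[Ch.~4]{TV} states that $\|\widehat{\one_E}\|_{L_q}\le C\sqrt{q|E|}$ for such a set, where the norm is taken on the circle with its probability measure. We keep the value of $q$ from Section~\ref{sec:mean}.

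Choose a maximal dissociated subset $E$ of $\{f>\eta\}$. We have $\|\hat f\|_{L_1}\le\|x\|_2\|y\|_2=1$ and $\|\hat f\|_{L_\infty}\le s$. Parseval's identity and H\"older's inequality give
\[
\eta|E|\le\ip f{\one_E}\le s^{1/q}\cdot C\sqrt{q|E|}.
\]
Hence $|E|\le d:=\lceil C\eta^{-2}\log(2s)\rceil$. Let $\varphi:\R^d\to\R$ be the linear form whose coefficients are the elements of $E$, padded with zeros. By maximality, each point of $\{f>\eta\}$ equals $\varphi(u)$ for some $u\in\{-1,0,1\}^d$.

\emph{Step 2: localizing the factors.} Put $L=\lceil d/\eta\rceil$ and $Q=\{-L,\dots,L\}^d$. Let $\gamma$ be the image under $\varphi$ of the uniform distribution on $Q$, and set $\omega=\sqrt\gamma*\sqrt\gamma$. Then $0\le\omega\le1$. Since $\gamma$ is symmetric, every $u\in\{-1,0,1\}^d$ satisfies
\[
\omega(\varphi(u))\ge\sum_a\min\{\gamma(a),\gamma(a-\varphi(u))\}\ge\frac{|Q\cap(Q+u)|}{|Q|}\ge1-\frac d{2L+1}\ge1-\eta.
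\]
It follows that $0\le f-f\omega\le\min\{\eta,f\}$ everywhere. Consequently,
\begin{equation}\label{eq:local}
\|f-f\omega\|_2^2\le\eta s.
\end{equation}
For $t\in\Z$, define $x_t(a)=x(a+t)\sqrt{\gamma(a)}$ and $y_t(b)=y(b-t)\sqrt{\gamma(b)}$. Summing first over $t$, we find that
\[
\sum_tx_t*y_t=f\omega,\qquad\sum_t\|x_t\|_2^2=\sum_t\|y_t\|_2^2=1.
\]
In particular, $\sum_t\|x_t\|_2\|y_t\|_2\le1$. For a finite set $U$, let $\mathcal S(U)$ be the set of convolutions $x'*y'$, where $(x',y')$ ranges over the patterns supported in $U$. This set contains zero, and we have shown that $f\omega$ belongs to the convex hull of $\mathcal S(\varphi(Q))$.

\emph{Step 3: a short list of patterns.} The box $Q$ does not depend on $f$. By Section~\ref{sec:count}, the map $\varphi_*$ is a Euclidean isometry from $\mathcal S(\bar Q)$ onto $\mathcal S(\varphi(Q))$, and $\mathcal S(\bar Q)$ depends only on $R_\varphi$. For each relation space that occurs, fix a maximal subset $\mathcal N$ of $\mathcal S(\bar Q)$ whose points are more than $\sqrt{\eta s}$ apart.

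To bound $|\mathcal N|$, enlarge $\varphi(Q)$ to a set $\Omega$ of $\max\{|Q|,s\}$ integers. Place it in a cyclic group so large that distinct elements of $\Omega+\Omega$ remain distinct. Proposition~\ref{prop:main} gives
\[
w(\mathcal S(\varphi(Q)))\le C\sqrt{s\log(2s)\log(e|Q|)}.
\]
Sudakov's inequality~\cite{LT} states that a set $\mathcal S$ containing $J$ points at mutual distance at least $\alpha$ has $w(\mathcal S)\ge c\alpha\sqrt{\log J}$. Since $\log|Q|\le Cd\log(2s)$, we conclude that $\log|\mathcal N|\le C\eta^{-1}d\log^2(2s)$.

Choose one pattern for each point of each set $\mathcal N$. The logarithm of the number of chosen patterns is at most
\[
4d\log|Q|+C\eta^{-1}d\log^2(2s)\le Cs^{4/5}\log^3(2s).
\]
Take $N'=4dLN$, so that $\varphi(Q+Q)\subset[-N',N']$ and $\log(2N'+1)\le C\log N$. Let $\cK$ be the convex hull of all realizations of the chosen patterns. Taking a convex hull does not change $w$. The bound on $w(\cK)$ therefore follows from Proposition~\ref{prop:pattern} and~\eqref{eq:union} with $\sigma=\sqrt s$.

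Every point of $\mathcal S(\varphi(Q))$ lies within $\sqrt{\eta s}$ of a point of $\cK$. By convexity, so does $f\omega$. Together with~\eqref{eq:local}, this proves the approximation property.
\end{proof}

\subsection{Denouement}

Write each $f\in\cF$ as a point of $\cK$ plus a remainder of norm at most $2\sqrt{\eta s}$. The remainders that come from the class $\cF_i$ in~\eqref{eq:fine} lie in $\cF_i-\cK$, and $w(\cF_i-\cK)\le w(\cF_i)+w(\cK)$. Applying~\eqref{eq:union} to these $J$ sets of remainders, we reach
\[
w(\cF)\le2w(\cK)+C\sqrt{s\log N}+2\sqrt{\eta s}\cdot\sqrt{16s\log(2s)}.
\]
The last term equals $8s^{9/10}\log^{1/2}(2s)$. Proposition~\ref{prop:coarse} now gives~\eqref{eq:cgoal}, and Theorem~\ref{th:cyclic} is proved.

\section{Proof of Theorem~\ref{th:tail} (Tail Bound and Sharpness)}

For $|A|=|B|=s$ we have $\|s^{-2}\one_A*\one_B\|_2\le s^{-1/2}$. Thus $\beta_s$ is a convex function of $\xi$ with Lipschitz constant $s^{-1/2}$. Talagrand's concentration inequality~\cite{BLM} states that a convex $\sigma$-Lipschitz function $Z$ of independent variables in $[-1,1]$ satisfies $\P(|Z-\E Z|\ge\lambda)\le Ce^{-c\lambda^2/\sigma^2}$. This proves Part~1.

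The lower bounds rest on Talagrand's minoration for Bernoulli processes~\cite{Tal}. If $f_1,\dots,f_J$ have entries in $[-1,1]$ and mutual Euclidean distances at least $\alpha$, then uniform signs satisfy
\begin{equation}\label{eq:minor}
\E\max_i\ip\xi{f_i}\ge c\min\{\alpha\sqrt{\log J},\ \alpha^2\}.
\end{equation}

For Part~2, choose $k\le n-1$ with $s\le2^k<2s$. The graphs of affine maps $\F_2^k\to\F_2^{n-k}$ form $2^{(k+1)(n-k)}$ distinct affine subspaces of size $2^k$. Two of them share at most half of their points, so their indicators are at distance at least $2^{k/2}$. If $A$ is one of these subspaces and $B$ is the parallel linear subspace, the average in~\eqref{eq:beta} equals $2^{-k}\ip\xi{\one_A}$. By~\eqref{eq:minor},
\[
\E[\beta_s]\ge c\min\Big\{1,\sqrt{(k+1)(n-k)\,2^{-k}}\Big\}.
\]
It remains to note that $k+1\ge c\log(2s)$ and $n-k\ge c\log(eN/s)$.

For Part~3, fix any set $A$ of size $s$. The translates $Ab$ and $Ab'$ meet only if $b'\in A^{-1}Ab$. A greedy choice therefore produces at least $N/s^2$ disjoint translates. From these, form $s$ disjoint batches, each containing $J=\lfloor N/s^3\rfloor\ge\lfloor N^{1/4}\rfloor\ge2$ translates. In each batch select the translate $Ab$ that maximizes $\ip\xi{\one_{Ab}}$, and let $B$ consist of the $s$ selected elements $b$. By~\eqref{eq:minor}, each maximum has expectation at least $c\min\{\sqrt{s\log N},s\}$. Sum over the batches and divide by $s^2$.

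\section{Proofs of the Corollaries (Applications)}

Abbreviate $\ell_s=\log(2s)\log(eN/s)$. Both factors are at least $\log2$ and their sum is $\log(2eN)$, so $\ell_s\ge c\log N$. Theorems~\ref{th:mean} and~\ref{th:tail} show that, for every $t\ge0$,
\begin{equation}\label{eq:whp}
\P\Big(\beta_s>C\sqrt{(\ell_s+t)/s}\Big)\le\tfrac12N^{-2}e^{-t}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Put $\chi(1)=0$ and $\chi(a)=2\one_S(a)-1$ for $a\ne1$. Choose one representative from each class $\{a,a^{-1}\}$. Let $\xi'$ be the restriction of $\chi$ to the representatives, and let $\xi''=\chi-\xi'$. Each of $\xi'$ and $\xi''$ has independent, mean-zero entries in $[-1,1]$. For $|A|=s$,
\[
4\Big|e(A)-\frac12\binom s2\Big|=\Big|\sum_{a,b\in A}\chi(a^{-1}b)\Big|\le s^2\big(\beta_s(\xi')+\beta_s(\xi'')\big).
\]
Apply~\eqref{eq:whp} with $t=0$ to both functions and to all $N$ values of $s$.
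\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
For $I\subset\{1,\dots,M\}$, the function $\xi_I(a)=\one_I(F(a))-|I|/M$ has independent, mean-zero entries in $[-1,1]$. The total variation distance in question is $\max_I|\E_{X,Y}\xi_I(XY)|$, which is at most $\max_I\beta_s(\xi_I)$. Apply~\eqref{eq:whp} with $t=M$ to each of the $2^M$ sets $I$.
\end{proof}

\appendix

\section{A radial scaling lemma}\label{apx}

We prove Lemma~\ref{lem:scale} by a variational argument in the manner of~\cite{Barthe,Forster}. Identify $V$ with $\R^d$, where we may assume that $d\ge1$. The hypothesis forces $p(0)=0$. List the points of the support, rescaled to standard length one, as $u_1,\dots,u_J$. Let $c_i$ be the $p$-mass of the $i$th point divided by $2\theta$. The vectors $u_i$ in any subspace $W$ then have total weight at most $\frac12\dim W$. On the symmetric matrices with $0\prec S\preceq I$, consider
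\[
\psi(S):=\sum_ic_i\log(u_i^TSu_i)-\log\det S.
\]

We first check that $\psi$ attains its minimum. The list $(u_i)$ has only finitely many linearly independent subfamilies, and each has a positive least singular value. Hence there is $\tau\in(0,1)$ such that, for every $k$, no $k+1$ independent vectors from the list all lie within distance $\tau$ of a $k$-dimensional subspace. The vectors within distance $\tau$ of such a subspace thus have total weight at most $k/2$.

Let $\lambda_1\le\dots\le\lambda_d\le1$ be the eigenvalues of $S$, and let $E_k$ be the span of the first $k$ vectors of a corresponding orthonormal eigenbasis. Let $k(i)\ge1$ be the least $k$ with $\operatorname{dist}(u_i,E_k)\le\tau$. Then $u_i^TSu_i\ge\tau^2\lambda_{k(i)}$, and the indices with $k(i)\le k$ have total weight at most $k/2$. Therefore
\[
\sum_ic_i\log\frac1{\lambda_{k(i)}}\le\frac12\int_0^\infty\#\Big\{k:\log\frac1{\lambda_k}>t\Big\}\,dt=-\frac12\log\det S.
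\]
It follows that $\psi(S)\ge-\frac12\log\det S+2(\log\tau)\sum_ic_i$. The right side tends to infinity as $\det S\to0$, so a minimizer $S$ exists.

Use the inner product $\ip uv=u^TSv$, and let $e$ be a unit vector for it. For $0\le t<1$, the matrix $S_t=S-t(Se)(Se)^T$ satisfies $0\prec S_t\preceq I$ and $\det S_t=(1-t)\det S$. Minimality gives
\[
0\le\frac{d}{dt}\psi(S_t)\Big|_{t=0}=1-\sum_ic_i\frac{\ip{u_i}e^2}{\ip{u_i}{u_i}}.
\]
Multiplying by $2\theta$ completes the proof.

\begin{thebibliography}{99}\small

\bibitem{AO} N.~Alon and A.~Orlitsky. Repeated communication and Ramsey graphs. \emph{IEEE Trans. Inform. Theory} 41, 1995.

\bibitem{AP} N.~Alon and H.~T. Pham. Random Cayley graphs and random sumsets. arXiv:2509.02561, 2025.

\bibitem{AGMR} O.~Alrabiah, J.~Goodman, J.~Mosheiff, and J.~Ribeiro. Low-degree polynomials are good extractors. Preprint, 2024.

\bibitem{Barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134, 1998.

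\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BIK} W.~Burstein, A.~Iosevich, and B.~Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568, 2026.

\bibitem{Chang} M.-C. Chang. A polynomial bound in Freiman's theorem. \emph{Duke Math. J.} 113, 2002.

\bibitem{CLi} E.~Chattopadhyay and X.~Li. Extractors for sumset sources. In \emph{Proc. STOC}, 2016.

\bibitem{CLiao} E.~Chattopadhyay and J.-J. Liao. Extractors for sum of two sources. In \emph{Proc. STOC}, 2022.

\bibitem{CFPY} D.~Conlon, J.~Fox, H.~T. Pham, and L.~Yepremyan. On the clique number of random Cayley graphs and related topics. Preprint, 2024.

\bibitem{Csi} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3, 1975.

\bibitem{DMS} G.~Dahia, J.~P. Marciano, and V.~Souza. Dense sets without large sumsets. arXiv:2607.15269, 2026.

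\bibitem{DSW} Z.~Dvir, S.~Saraf, and A.~Wigderson. Breaking the quadratic barrier for 3-LCCs over the reals. In \emph{Proc. STOC}, 2014.

\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65, 2002.

\bibitem{Green} B.~Green. Counting sets with small sumset, and the clique number of random Cayley graphs. \emph{Combinatorica} 25, 2005.

\bibitem{GM} B.~Green and R.~Morris. Counting sets with small sumset and applications. \emph{Combinatorica} 36, 2016.

\bibitem{vH} R.~van Handel. Chaining, interpolation, and convexity. \emph{J. Eur. Math. Soc.} 20, 2018.

\bibitem{KS} S.~V. Konyagin and I.~D. Shkredov. On subgraphs of random Cayley sum graphs. \emph{European J. Combin.} 70, 2018.

\bibitem{KMR} F.~Krahmer, S.~Mendelson, and H.~Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.} 67, 2014.

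\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Mra} R.~Mrazovi\'c. Extractors in Paley graphs: a random model. \emph{European J. Combin.} 54, 2016.

\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{RRT} H.~Rauhut, J.~Romberg, and J.~A. Tropp. Restricted isometries for partial random circulant matrices. \emph{Appl. Comput. Harmon. Anal.} 32, 2012.

\bibitem{RV} M.~Rudelson and R.~Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61, 2008.

\bibitem{Sanders} T.~Sanders. On a theorem of Shkredov. \emph{Online J. Anal. Comb.} 5, 2010.

\bibitem{Tal} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

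\end{thebibliography}

\end{document}
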